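\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ExtdL}{\mathrm{ExtdL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Obstruction theory for unified products]
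{Obstruction theory for unified products of Leibniz algebras.
Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A32, 17B05, 17B56}
\keywords{Extending structures, Leibniz cohomology, obstructions,
universality}

\begin{abstract}
Let $\g$ be a Leibniz algebra and $E=\g\oplus V$ a vector space.
Agore and Militaru classified the Leibniz brackets on $E$ that
extend the bracket of $\g$ by two quotient sets,
$\mathcal{HL}^2(V,\g)$ and $\mathcal{HL}^2_{\g}(V,\g)$. We express
both sets through Loday--Pirashvili cohomology, over any field and
in any dimension. For a fixed $\g$-bimodule structure on $V$, every
bracket has a characteristic class. A class occurs if and only if
two obstructions vanish, and the brackets with a given class form,
up to cohomology, a torsor under an explicit abelian group. The
problem is thereby reduced to a system $Q(u)=0$, $C(u)+L(u,z)=0$,
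with $Q$ quadratic, $C$ cubic and $L$ bilinear. Conversely, over an
infinite field of characteristic $\neq 2,3$, every such system
arises in codimension $3$. In particular, the possible sets of
characteristic classes are exactly the constructible cones. Every
projective variety appears as a classifying object already in
codimension $1$.
\end{abstract}

\maketitle

\section*{Introduction}
The cohomology of Leibniz algebras was developed by Loday and
Pirashvili \cite{LP}, who showed that its second group classifies
abelian extensions. When the abelian ideal is replaced by an
arbitrary subalgebra, one arrives at the following question of Agore
and Militaru \cite{AM}, which contains both the extension problem
and the factorization problem:

\textbf{Extending structures problem.} \textit{Given a Leibniz
algebra $\g$ and a vector space $E\supseteq\g$, find all Leibniz
brackets on $E$ which restrict to the bracket of $\g$, up to
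isomorphisms that are the identity on $\g$.}

Fix a complement $V$ of $\g$ in $E$. The main theorem of \cite{AM},
Theorem 2.9 there, answers the extending structures (ES) problem by
a set $\mathcal{HL}^2_{\g}(V,\g)$. A second set,
$\mathcal{HL}^2(V,\g)$, gives the answer when the isomorphisms must
also induce the identity on $E/\g$. Both consist of systems of six
bilinear maps, subject to fourteen axioms and taken modulo a
non-linear equivalence relation. The theorem gives no further
information on their structure. Already for the extension problem,
the authors point out as a drawback that their classifying object
does not come from a complex. The construction has since been
carried over to many kinds of algebras, recently to $n$-Lie algebras
\cite{Zh} and, by Liu, Wan and Zhou \cite{LWZ}, to all varieties
defined by multilinear identities. The answer of \cite{LWZ} is again
a quotient set of the same type.

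More is known when $\g$ is an ideal. The Schreier--Mac Lane
obstruction theory then applies \cite{CMM}, and extensions are
described by Maurer--Cartan elements \cite{LSW}; see \cite{JWX} for
global extensions of Lie algebras and their formal deformations. For
subalgebras, the closest work we know is that of Kruglikov and
Winther \cite{KW} on Lie algebras. They fix the module $E/\g$ and
turn the Jacobi identities with at least one argument in $\g$ into
cohomological constraints. The other identities remain as quadratic
equations, and no general classification of the solutions is given.

Our first aim is a complete cohomological answer to the ES problem.
To a $\g$-bimodule structure $\rho$ on $V$ we attach vector spaces
$H^n_w$, the homogeneous parts of the adjoint cohomology of the
semidirect product of $\g$ and $V$. Theorem~\ref{th:main} shows
that, over any field,
\begin{equation}\label{eq:intro}
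\mathcal{HL}^2(V,\g)\;\cong\;\bigsqcup_{\rho}\
\bigsqcup_{\alpha\in\Uu_\rho}
\frac{\Ker\,(d_\alpha:H^2_2\to H^3_3)}
{\Img\,(\tau_\alpha:H^1_1\to H^2_2)},
\end{equation}
where $\Uu_\rho\subseteq H^2_1$ is the set on which two explicit
obstructions vanish. It also describes
$\mathcal{HL}^2_{\g}(V,\g)$. We do not classify the bimodules
$\rho$. Once $\rho$ is given, the only non-linear ingredient of
\eqref{eq:intro}, in characteristic $\ne2$, is $\Uu_\rho$. This
leads to a second question:

\textbf{Realization problem.} \textit{Which subsets of a finite
dimensional vector space are of the form $\Uu_\rho\subseteq H^2_1$,
with $\g$ and $V$ finite dimensional?}

We solve it over every infinite field of characteristic $\neq2,3$:
they are exactly the constructible cones. Thus \eqref{eq:intro} is
sharp.

Section~\ref{se:prel} recalls the cochain complex and its
decomposition by weight. This decomposition is the bidegree of
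\cite{ST}, and the splitting of the Leibniz identity that it induces
can be found in \cite{DMM}. In Section~\ref{se:main} we construct
the obstructions and prove \eqref{eq:intro}. The method comes from
deformation theory \cite{NR,Ba}, in particular from filtered
deformations \cite{CK}. Our first obstruction contains the Leibniz
analogue of the quadratic constraint in \cite{KW}.
Section~\ref{se:special} treats ideals and subalgebras of
codimension $1$. Section~\ref{se:univ} is devoted to the converse.
Theorem~\ref{th:univ} realizes every system of equations allowed by
Section~\ref{se:main}, Theorem~\ref{th:proj} realizes every
projective variety in codimension $1$, and Theorem~\ref{th:cones}
answers the realization problem. These results are in the spirit of
the universality theorems of Vakil \cite{Va} and Reineke \cite{Re};
we know of no earlier result of this kind for the ES problem.

\section{Preliminaries}\label{se:prel}
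We work over a field $k$, which is arbitrary until
Section~\ref{se:univ}. For a vector space $E$ put
$\Cc^n=\Hom(E^{\otimes n},E)$. For $\beta,\gamma\in\Cc^2$ and
$c\in\Cc^n$ define
$$
(\beta\circ\gamma)(u,v,w)=\beta(u,\gamma(v,w))-\beta(\gamma(u,v),w)
+\beta(\gamma(u,w),v),\qquad J(\beta)=\beta\circ\beta,
$$
\begin{align*}
(d_\beta c)(v_1,\dots,v_{n+1})={}&\beta(v_1,c(v_2,\dots,v_{n+1}))
+\sum_{i=2}^{n+1}(-1)^i\beta(c(v_1,\dots,\widehat{v_i},\dots,v_{n+1}),v_i)\\
&+\sum_{i<j}(-1)^{j+1}
c(v_1,\dots,v_{i-1},\beta(v_i,v_j),\dots,\widehat{v_j},\dots,v_{n+1}).
\end{align*}
The map $\beta$ is a \emph{Leibniz bracket} if $J(\beta)=0$. In that
case $d_\beta^2=0$, and $(\Cc^\bullet,d_\beta)$ is the
Loday--Pirashvili complex with adjoint coefficients \cite{LP}. For
arbitrary $\beta,\gamma\in\Cc^2$ we have
\begin{equation}\label{eq:bianchi}
d_\beta\gamma=\beta\circ\gamma+\gamma\circ\beta,\qquad
d_\beta J(\beta)=0.
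\end{equation}
These standard identities (cf.\ \cite{Ba}) hold in every
characteristic. The first is a restatement of the definition, and
the thirty terms of the second cancel in pairs.

From now on $\g$ is a Leibniz algebra and $E=\g\oplus V$. Put
$E_0=\g$, $E_1=V$ and $E_i=0$ for all other $i$. A cochain
$c\in\Cc^n$ has \emph{weight} $w$ if
$$
c(E_{i_1},\dots,E_{i_n})\subseteq E_{i_1+\dots+i_n-w}
\qquad\text{for all }i_1,\dots,i_n.
$$
This gives a decomposition $\Cc^n=\bigoplus_{w=-1}^{n}\Cc^n_w$, and
weights add in $\beta\circ\gamma$ and in $d_\beta c$. Note that
$\Cc^n_n=\Hom(V^{\otimes n},\g)$.

An \emph{extending structure} is a Leibniz bracket on $E$ which
restricts to the bracket of $\g$. Every bilinear map with this
restriction has a unique decomposition
$$
\mu=\mu_\rho+a+f,\qquad
\mu_\rho\in\Cc^2_0,\quad a\in\Cc^2_1,\quad f\in\Cc^2_2.
$$
In the notation of \cite{AM}, $\mu_\rho$ consists of the bracket of
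$\g$ and a pair $\rho=(\triangleleft,\rightharpoonup)$ of maps
$V\times\g\to V$ and $\g\times V\to V$. The cochain $a$ consists of
the maps $\triangleright:V\times\g\to\g$,
$\leftharpoonup\,:\g\times V\to\g$ and $\{-,-\}:V\times V\to V$.
Writing $d=d_{\mu_\rho}$, we get
\begin{equation}\label{eq:J}
J(\mu)=J(\mu_\rho)+da+(df+a\circ a)+d_af,
\end{equation}
where the four summands have weights $0,1,2,3$. Their vanishing
amounts to the fourteen axioms of \cite[Theorem 2.3]{AM}.

\begin{definition}
We call $\rho$ a \emph{$\g$-bimodule structure} on $V$ if
$J(\mu_\rho)=0$. In this case $H^n_w$ denotes the $n$-th cohomology
of the complex $(\Cc^\bullet_w,d)$.
\end{definition}

Bimodules are the representations of \cite{LP}, and $(E,\mu_\rho)$
is the semidirect product of $\g$ and $V$. Since $\Cc^{n-1}_n=0$,
the space $H^n_n$ is simply the space of cocycles in
$\Hom(V^{\otimes n},\g)$.

For $r\in\Cc^1_1=\Hom(V,\g)$ and $c\in\Cc^n$ put
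$c^r=(1-r)\,c\,(1+r)^{\otimes n}$. The composite of two elements of
$\Cc^1_1$ is zero. Hence $1-r=(1+r)^{-1}$ and
\begin{equation}\label{eq:equiv}
(c^r)^s=c^{r+s},\qquad J(\mu^r)=J(\mu)^r.
\end{equation}
If $c$ has weight $w$, then $c^r-c$ has only components of weight
greater than $w$. Expanding the definition gives
\begin{equation}\label{eq:gauge}
(\mu_\rho+a+f)^r=\mu_\rho+(a+dr)+(f+d_ar+q(r)),
\end{equation}
where, for $x,y\in V$,
$$
q(r)(x,y)=[r(x),r(y)]-r\bigl(r(x)\rightharpoonup y
+x\triangleleft r(y)\bigr).
$$

As in \cite{AM}, two extending structures are \emph{equivalent} if
there is an isomorphism between them which is the identity on $\g$.
They are \emph{cohomologous} if this isomorphism can be chosen to
induce the identity on $E/\g$, that is, if they are of the form
$\mu$ and $\mu^r$. The sets of classes are denoted by $\ExtdL(E,\g)$
and $\ExtdL'(E,\g)$ respectively. By \cite[Theorem 2.9]{AM} they are
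in bijection with $\mathcal{HL}^2_\g(V,\g)$ and
$\mathcal{HL}^2(V,\g)$. We write $\ExtdL_\rho$ and $\ExtdL'_\rho$
for the subsets of classes represented by a bracket whose component
of weight $0$ is $\mu_\rho$.

\section{The obstructions and the classification theorem}
\label{se:main}
Let $\rho$ be a $\g$-bimodule structure on $V$. By \eqref{eq:J} and
\eqref{eq:gauge}, the following invariant is well defined and takes
the same value on cohomologous structures.

\begin{definition}
The \emph{characteristic class} of an extending structure
$\mu_\rho+a+f$ is the class of $a$ in $H^2_1$.
\end{definition}

\begin{remark}
On triples with exactly one argument in $V$, the equation $da=0$
says that $\triangleright$ and $\leftharpoonup$ make $E$ an
extension of $V$ by $\g$ as $\g$-bimodules. Thus the characteristic
class refines the class of this extension in
$\mathrm{Ext}^1(V,\g)$, which is the invariant used in \cite{KW} for
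Lie algebras.
\end{remark}

The next lemma provides the maps needed to decide which classes
occur, and how often.

\begin{lemma}\label{le:main}
Let $a\in\Cc^2_1$ be a cocycle with class $\alpha\in H^2_1$.

$(1)$ The cochain $a\circ a$ is a cocycle. Its class
$o_1(\alpha)\in H^3_2$ depends only on $\alpha$.

$(2)$ The map $d_a$ restricts to a linear map
$d_\alpha:H^2_2\to H^3_3$, which depends only on $\alpha$.

$(3)$ Suppose that $o_1(\alpha)=0$, and choose $f\in\Cc^2_2$ with
$df+a\circ a=0$. Then $d_af\in H^3_3$, and its class
$o_2(\alpha)\in H^3_3/\Img d_\alpha$ depends only on $\alpha$.

$(4)$ The formula $\tau_\alpha(r)=d_ar+q(r)$ defines an additive map
$\tau_\alpha:H^1_1\to H^2_2$, which depends only on $\alpha$ and is
linear if $\chr k\neq2$. If $o_1(\alpha)=0$, then
$d_\alpha\tau_\alpha=0$.
\end{lemma}

\begin{proof}
Let $f\in\Cc^2_2$ be arbitrary and put $\mu=\mu_\rho+a+f$. By
\eqref{eq:J} we have $J(\mu)=(df+a\circ a)+d_af$. The components of
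weights $2$ and $3$ of the identity $d_\mu J(\mu)=0$ are
$$
d(a\circ a)=0,\qquad d(d_af)+d_a(df+a\circ a)=0.
$$
Taking $f=0$ gives $d_a(a\circ a)=0$. Therefore $d_af$ is a cocycle
both when $df=0$ and when $df+a\circ a=0$. This proves the cocycle
assertions in (1)--(3).

Now let $r\in\Cc^1_1$, $a'=a+dr$ and $t=d_ar+q(r)$, so that
$\mu^r=\mu_\rho+a'+(f+t)$. The component of weight $2$ of
$J(\mu^r)=J(\mu)^r$ gives
\begin{equation}\label{eq:w2}
dt+a'\circ a'=a\circ a,
\end{equation}
which proves (1). If $df+a\circ a=0$, then $J(\mu)$ has weight $3$
and so $J(\mu)^r=J(\mu)$. Hence
\begin{equation}\label{eq:w3}
d_{a'}(f+t)=d_af\qquad\text{whenever }df+a\circ a=0.
\end{equation}
Apply \eqref{eq:w3} with $a=0$, first to $f=z\in H^2_2$ and then to
$f=0$, and subtract. We obtain $d_{dr}z=0$, which proves (2).

In (3), two choices of $f$ for the same $a$ differ by an element of
$H^2_2$, so they give the same class. By \eqref{eq:w2}, $f+t$ is an
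admissible choice for $a'$, and by \eqref{eq:w3} it gives the same
cocycle as $f$. This proves (3).

For (4), assume that $dr=0$, so that $a'=a$. Then \eqref{eq:w2}
gives $t\in H^2_2$, and \eqref{eq:w3} gives $d_at=0$ if
$o_1(\alpha)=0$. We have $\mu^r=\mu+t$ for every $f$, so $t$ is
additive in $r$ by \eqref{eq:equiv}. For any $s\in\Cc^1_1$,
$$
(\mu^s)^r=(\mu^r)^s=(\mu+t)^s=\mu^s+t.
$$
Thus $t$ does not change when $a$ is replaced by $a+ds$. Finally,
$dr=0$ means that
$$
r(g\rightharpoonup y)=[g,r(y)],\qquad r(x\triangleleft g)=[r(x),g],
\qquad r(x)\rightharpoonup y+x\triangleleft r(y)=0
$$
for all $g\in\g$ and $x,y\in V$. The last equation gives
$q(r)(x,y)=[r(x),r(y)]$. Applying $r$ to it and using the first two
gives $2[r(x),r(y)]=0$. If $\chr k\neq2$, it follows that
$\tau_\alpha(r)=d_ar$, which is linear in $r$.
\end{proof}

\begin{definition}
We call $o_1(\alpha)$ and $o_2(\alpha)$ the \emph{first} and the
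\emph{second obstruction} of $\alpha$. We put
$$
\Uu_\rho=\{\alpha\in H^2_1\mid o_1(\alpha)=0,\ o_2(\alpha)=0\},
\qquad \Tt_\alpha=\Ker d_\alpha/\Img\tau_\alpha
\quad(\alpha\in\Uu_\rho).
$$
\end{definition}

Thus $\Tt_\alpha$ is an abelian group, and a vector space if
$\chr k\ne2$. Let $\Aut(\rho)$ be the automorphism group of the
bimodule $V$. It acts on each $H^n_w$, and we denote by
$\Aut(\rho,\alpha)$ the stabilizer of $\alpha\in H^2_1$. We can now
answer the ES problem.

\begin{theorem}\label{th:main}
Let $\g$ be a Leibniz algebra over any field and let $E=\g\oplus V$.
For a $\g$-bimodule structure $\rho$ on $V$ and $\alpha\in H^2_1$,
let $\Ee_\alpha\subseteq\ExtdL'_\rho$ be the set of classes with
characteristic class $\alpha$. Then:

$(1)$ $\Ee_\alpha$ is non-empty if and only if $\alpha\in\Uu_\rho$.

$(2)$ For $\alpha\in\Uu_\rho$, the maps $\mu\mapsto\mu+z$ with
$z\in\Ker d_\alpha$ induce a free and transitive action of
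$\Tt_\alpha$ on $\Ee_\alpha$. A choice of base points therefore
gives a bijection
$$
\ExtdL'(E,\g)\;\cong\;\bigsqcup_\rho\ \bigsqcup_{\alpha\in\Uu_\rho}
\Tt_\alpha .
$$

$(3)$ The group $\Aut(\rho,\alpha)$ acts on the torsor $\Ee_\alpha$
by affine transformations, and
$$
\ExtdL(E,\g)\;\cong\;\bigsqcup_{[\rho]}\
\bigsqcup_{[\alpha]\in\Uu_\rho/\Aut(\rho)}
\Ee_\alpha/\Aut(\rho,\alpha),
$$
where $[\rho]$ runs over the isomorphism classes of $\g$-bimodule
structures on $V$.
\end{theorem}

\begin{proof}
Fix a cocycle $a$ representing $\alpha$. By \eqref{eq:gauge}, every
element of $\Ee_\alpha$ has a representative $\mu_\rho+a+f$ with
this $a$. By \eqref{eq:J}, such a map is a Leibniz bracket if and
only if
\begin{equation}\label{eq:lin}
df=-a\circ a,\qquad d_af=0.
\end{equation}

$(1)$ The first equation has a solution exactly when
$o_1(\alpha)=0$. Its solutions then form a coset of $H^2_2$, on
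which $d_af$ runs through the coset $o_2(\alpha)$ of
$\Img d_\alpha$. So \eqref{eq:lin} is solvable exactly when
$\alpha\in\Uu_\rho$.

$(2)$ If $\mu$ is an extending structure with class $\alpha$ and
$z\in\Ker d_\alpha$, then so is $\mu+z$, and $(\mu+z)^r=\mu^r+z$.
Hence $\Ker d_\alpha$ acts on $\Ee_\alpha$. The action is transitive
because the solutions of \eqref{eq:lin} form a coset of
$\Ker d_\alpha$. By \eqref{eq:gauge}, $\mu^r=\mu+z$ holds if and
only if $dr=0$ and $z=\tau_\alpha(r)$. So every stabilizer equals
$\Img\tau_\alpha$. The bijection follows, since $\rho$ and $\alpha$
are constant on cohomology classes.

$(3)$ Every linear automorphism of $E$ which is the identity on $\g$
has the form $(\mathrm{id}_\g\oplus v)(1+r)$ with
$v\in\mathrm{GL}(V)$. Hence $\ExtdL(E,\g)$ is the set of orbits of
$\mathrm{GL}(V)$ on $\ExtdL'(E,\g)$. Transport of cochains along
$\mathrm{id}_\g\oplus v$ is linear, preserves weights and commutes
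with all the constructions above. So the map
$\mu\mapsto(\rho,\alpha)$ is equivariant, and
$v\cdot(\mu+z)=v\cdot\mu+v\cdot z$. Decomposing the orbit set along
this map gives (3).
\end{proof}

The theorem can be restated as a system of equations on cohomology.
Choose a linear map $\alpha\mapsto a_\alpha$ assigning to each class
in $H^2_1$ a representative. Choose also a linear map
$h:\Cc^3_2\to\Cc^2_2$ such that $dh$ is the identity on
coboundaries, and a linear projection
$\mathrm{pr}:\Cc^3_3\to H^3_3$. Put
$f_\alpha=-h(a_\alpha\circ a_\alpha)$ and
$$
Q(\alpha)=o_1(\alpha),\qquad
C(\alpha)=\mathrm{pr}(d_{a_\alpha}f_\alpha),\qquad
L(\alpha,z)=d_\alpha z.
$$
These maps are quadratic, cubic and bilinear, respectively.

\begin{corollary}\label{co:eq}
The set $\ExtdL'_\rho$ consists of the classes of the brackets
$\mu_\rho+a_\alpha+f_\alpha+z$, where
$(\alpha,z)\in H^2_1\times H^2_2$ satisfies
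\begin{equation}\label{eq:system}
Q(\alpha)=0,\qquad C(\alpha)+L(\alpha,z)=0.
\end{equation}
Two solutions $(\alpha,z)$ and $(\alpha',z')$ give the same class if
and only if $\alpha=\alpha'$ and $z-z'\in\Img\tau_\alpha$.
\end{corollary}

\begin{proof}
If $Q(\alpha)=0$, the solutions of the first equation of
\eqref{eq:lin} for $a=a_\alpha$ are the cochains $f_\alpha+z$ with
$z\in H^2_2$. Moreover $C(\alpha)=d_{a_\alpha}f_\alpha$ by
Lemma~\ref{le:main}(3). The rest is Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
Identity $d_\beta J(\beta)=0$ was used only to show that the
obstructions and the values of $d_\alpha$ are cocycles. The other
arguments use only that $J$ is quadratic, adds weights and commutes
with changes of basis. Theorem~\ref{th:main} therefore holds, with
the same proof, for any variety of algebras with bilinear products
defined by multilinear identities of degrees $2$ and $3$. One takes
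for $\Cc^2$ the families of products satisfying the identities of
degree $2$, and for $J$ the family of identities of degree $3$. One
then replaces $H^3_2$ and $H^3_3$ by $\Cc^3_2/d\Cc^2_2$ and
$\Cc^3_3$. This covers associative, pre-Lie and dendriform algebras
and, if $\chr k\neq 2$, Lie, Poisson and transposed Poisson
algebras. For these varieties it refines the classification of
\cite{LWZ}.
\end{remark}

\section{Special cases. Examples}\label{se:special}

\subsection*{Ideals and the extension problem}
The subalgebra $\g$ is an ideal exactly when $\rho=0$. In this case
$H^n_n=\Hom(V^{\otimes n},Z(\g))$, where $Z(\g)$ is the two-sided
center. Coboundaries $dr$ vanish on $V\times V$, so $\alpha$
determines the bracket $\{-,-\}$. For $\alpha\in\Uu_0$, the algebra
$\h=(V,\{-,-\})$ is the quotient $E/\g$ and it acts on $Z(\g)$. The
maps $\tau_\alpha$ and $d_\alpha$ are the Loday--Pirashvili
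differentials for this action, so
$\Tt_\alpha=\mathrm{HL}^2(\h,Z(\g))$. We recover the known
description of the extensions with a given abstract kernel as a
torsor \cite{CMM}. Theorem~\ref{th:main} extends it from ideals to
all subalgebras.

\subsection*{Subalgebras of codimension $1$}
Let $V=kx$, and write $x\triangleleft g=\lambda(g)x$ and
$g\rightharpoonup x=\nu(g)x$. For a bimodule, either $\nu=0$ or
$\nu=-\lambda$ \cite[Proposition 3.4]{AM}. The next result
simplifies the classification in \cite[Theorem 3.6]{AM}.

\begin{corollary}
If $\lambda\neq\nu$, then $\Uu_\rho$ is the zero set of the
quadratic map $o_1$. If $\nu=0$ and $\lambda\ne0$, then the
characteristic class is a bijection $\ExtdL'_\rho\to\Uu_\rho$.
\end{corollary}

\begin{proof}
For $c\in\Cc^3_3$, $f\in\Cc^2_2$ and $g\in\g$, the definition of $d$
gives
\begin{align*}
dc(x,g,x,x)+dc(x,x,g,x)&=(\lambda-\nu)(g)\,c(x,x,x),\\
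df(x,g,x)+df(x,x,g)&=(\lambda+\nu)(g)\,f(x,x).
\end{align*}
So $H^3_3=0$ if $\lambda\neq\nu$, and $H^2_2=0$ if
$\lambda\neq-\nu$. Now apply Theorem~\ref{th:main}.
\end{proof}

For $\rho=0$ the second obstruction is needed even in codimension
$1$, over every field.

\begin{example}
Let $\g$ have basis $e_1,\dots,e_4$, with $[e_2,e_1]=e_4$ as its
only non-zero bracket, and let $\rho=0$. For $t\in k$ define $a_t$
by $\{x,x\}=0$, $x\triangleright g=D(g)$ and
$g\leftharpoonup x=\Delta(g)$, where
$$
De_1=e_3,\quad De_2=e_4,\quad De_3=te_4,\qquad
\Delta e_1=-e_3,\quad \Delta e_3=(1-t)e_4,
$$
and the other values are zero. Both maps have central image and kill
$[\g,\g]$, so $a_t$ is a cocycle. With $g_0=f(x,x)$, the first
equation of \eqref{eq:lin} reads
$$
[\g,g_0]=0,\qquad D(D+\Delta)=0,\qquad (D+\Delta)D=[g_0,-].
$$
Its solutions are $g_0=e_2+\beta e_3+\gamma e_4$ with
$\beta,\gamma\in k$, so the first obstruction vanishes for all $t$.
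The second equation reads $D(g_0)=(1+\beta t)e_4=0$. Hence the class
of $a_t$ lies in $\Uu_0$ if and only if $t\neq0$.
\end{example}

\section{The realization problem. Universality}\label{se:univ}
In this section $k$ is an infinite field of characteristic
$\neq2,3$, and all vector spaces are finite dimensional. We show
that nothing further can be said in general about the system
\eqref{eq:system}. Our algebras are built from the following data.

\begin{definition}
Let $G$ be an abelian group and $\chi:G\to k$ an additive map. Let
$E=k\one\oplus A\oplus N$ be a direct sum of $G$-graded spaces with
$\deg\one=0$, and write $|v|=\chi(\deg v)$ for homogeneous $v$. A
\emph{graded table} on $E$ is a bilinear map
$$
(A\oplus N)\times A\to N,\qquad (v,b)\mapsto vb,
$$
which preserves degrees and is symmetric on $A\times A$. We put
$\one b=b$. The \emph{bracket of the table} is defined by
\begin{equation}\label{eq:table}
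[v,\one]=|v|\,v,\qquad [v,b]=-|b|\,vb,\qquad [v,n]=0
\end{equation}
for homogeneous $v\in E$, $b\in A$ and $n\in N$.
\end{definition}

\begin{lemma}\label{le:table}
Let $\mu$ be the bracket of a graded table. For homogeneous
$b,b'\in A$ we have
$$
J(\mu)(v,b,b')=|b|\,|b'|\,\bigl((vb')b-(vb)b'\bigr),
$$
and this is zero for $v=\one$. Moreover, $J(\mu)(v,w,w')=0$ if $w$
or $w'$ lies in $k\one\oplus N$.
\end{lemma}

\begin{proof}
With $R_w=[-,w]$ we have
$J(\mu)(-,w,w')=R_{[w,w']}+R_wR_{w'}-R_{w'}R_w$. If $w$ or $w'$ lies
in $N$, then $[w,w']\in N$ and all three terms vanish. The case
$w=w'=\one$ is clear. The cases $\{w,w'\}=\{\one,b\}$ follow from
$R_\one R_b-R_bR_\one=|b|R_b$ and $[b,\one]=-[\one,b]=|b|b$.
Finally, $[b,b']\in N$, which gives the formula. It vanishes at
$v=\one$ because $bb'=b'b$.
\end{proof}

The next theorem is the converse of Corollary~\ref{co:eq}.

\begin{theorem}\label{th:univ}
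Let $U,F,Y,W$ be vector spaces, $Q:U\to Y$ a homogeneous quadratic
map, $C:U\to W$ a homogeneous cubic map and $L:U\times F\to W$ a
bilinear map. There exist a finite dimensional Leibniz algebra $\g$
and a $3$-dimensional $\g$-bimodule $(V,\rho)$ with $H^1_1=0$,
$H^2_1\cong U$, $H^2_2\cong F$ and
$$
\ExtdL'_\rho\;\cong\;
\{(u,z)\in U\times F\mid Q(u)=0,\ C(u)+L(u,z)=0\}.
$$
Under these identifications the characteristic class of $(u,z)$ is
$u$. Moreover $\Aut(\rho)=k^*$, and $\ExtdL_\rho$ is the quotient of
this set by the action $(u,z)\mapsto(\lambda u,\lambda^2z)$ of
$k^*$.
\end{theorem}

\begin{proof}
Write $Q(u)=B(u,u)$ and $C(u)=C'(u\otimes u\otimes u)$, with $B$
bilinear and $C'$ linear.

\emph{Step 1. The construction.} Let $G_0$ be the free abelian group
with basis $\xi,\xi',\eta,\pi$. We take seven vectors with the
following degrees:
$$
\begin{array}{c|c|c|c|c|c|c}
\one&x&x'&y&p&e&e'\\ \hline
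0&\xi&\xi'&\eta&\pi&\eta-\xi&\eta-\xi'
\end{array}
$$
Let $U_1,U_2,U_3$ be copies of $U$, and write $v_i\in U_i$ for the
copy of $v\in U$. Put $K=(U\otimes U)\oplus F$ and
$K'=(U\otimes U)\oplus Y$. Let $M$ be the direct sum of the
following homogeneous spaces:
$$
\begin{array}{c|c|c|c|c|c|c|c}
U_1&U_2&U_3&km&km'&K&K'&W\\ \hline
\pi+\xi&\pi+\xi'&\pi+\eta&\pi+\eta-\xi&\pi+\eta-\xi'&2\xi&
\pi+2\xi&2\xi+\xi'
\end{array}
$$
Put $S=\{p,e,e',x,x'\}$. Given parameters $u\in U$ and $\kappa\in K$,
define the following products, where $v\in U$ and $(\theta,z)\in K$:
\begin{gather}
\begin{gathered}
pe=m,\qquad pe'=m',\qquad xe=x'e'=y,\\
v_1e=v_2e'=v_3,\qquad (\theta,z)p=(\theta,0)\in K';
\end{gathered}\label{eq:t0}\\[4pt]
\begin{gathered}
px=u_1,\qquad px'=u_2,\qquad mx=m'x'=yp=u_3,\\
v_1x=(u\otimes v,B(u,v))\in K',\qquad
(\theta,z)x'=C'(u\otimes\theta)+L(u,z);
\end{gathered}\label{eq:t1}\\[4pt]
xx=\kappa.\label{eq:t2}
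\end{gather}
Products of two elements of $S$ are symmetric, and all products not
listed are zero.

Let $X_u$ and $X'_u$ be the operators on $M$ given by multiplication
by $x$ and by $x'$. Let $\Gamma\subseteq\mathrm{End}(M)$ be the span
of the identity, the multiplications by $p,e,e'$, and all $X_u$ and
$X'_u$ with $u\in U$. Apart from the identity, these operators map
$M$ into $U_3\oplus K'\oplus W$ and kill that subspace, so the
product of any two of them is zero. Thus $\Gamma$ is a commutative
graded algebra. Its components of degrees $\xi$ and $\xi'$ are
$\{X_u\mid u\in U\}$ and $\{X'_u\mid u\in U\}$.

We now add elements whose role is to exclude unwanted cocycles. The
device is modelled on the realization of algebras as endomorphism
algebras \cite{Br}. Choose a homogeneous basis $n_1,\dots,n_s$ of
$M$, and put
$G=G_0\oplus\mathbb Z\sigma_0\oplus\dots\oplus\mathbb Z\sigma_s$.
For $0\le i\le s$, let $\Gamma t_i$ be the free $\Gamma$-module on a
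generator $t_i$ of degree $\sigma_i$. The elements of $S$ multiply
it through the corresponding elements of $\Gamma$. For $1\le i\le s$,
take vectors $b_i$ and $b'_i$ of degrees $\deg n_i-\sigma_i$ and
$\sigma_0-\sigma_i$, and put
$$
(\gamma t_i)b_i=\gamma(n_i),\qquad (\gamma t_i)b'_i=\gamma t_0
\qquad(\gamma\in\Gamma).
$$
All other products of the table involving $b_i$ or $b'_i$ are zero.
Let
$$
N_0=M\oplus\Gamma t_0\oplus\dots\oplus\Gamma t_s,\qquad
N=N_0\oplus ky,
$$
and let $A$ have as a basis $S$ together with all $b_i$ and $b'_i$.
We have defined a graded table on $E=k\one\oplus A\oplus N$.

Choose $\chi:G\to k$ to be non-zero on every non-zero element whose
coordinates lie between $-4$ and $4$. This is possible because
$\chr k\ne2,3$, so that we only have to avoid finitely many
hyperplanes in $\Hom(G,k)$, and $k$ is infinite.

Let $V$ be the span of $x,x',y$, and let $\g$ be the span of
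$\one,p,e,e'$, all $b_i$ and $b'_i$, and $N_0$. The bracket
\eqref{eq:table} preserves $\g$, and its weight decomposition has
the form
$$
\mu_{u,\kappa}=\mu_\rho+a_u+f_\kappa.
$$
Here $\mu_\rho=\mu_{0,0}$, and the maps $u\mapsto a_u$ and
$\kappa\mapsto f_\kappa$ are linear and injective.

\emph{Step 2. The Leibniz identity.} By Lemma~\ref{le:table} we must
compare $(vb)b'$ with $(vb')b$, for $v\in A\oplus N$ and basis
vectors $b,b'$ of $A$.

Suppose first that $b$ is $b_i$ or $b'_i$. Both expressions vanish
on $A$, on $y$, and on all summands of $N_0$ other than
$\Gamma t_i$. On $\Gamma t_i$ they vanish if $b'\notin S$. They
agree if $b'\in S$, because multiplication by $b$ is
$\Gamma$-linear.

Now let $b,b'\in S$. Both expressions vanish on $N$ and on all
$b_i$ and $b'_i$. It remains to take $v\in S$. Write
$\kappa=(\theta,z)$. Up to the symmetry of the inner product, the
only double products which can be non-zero are
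\begin{gather*}
(pe)x=(px)e=(ex)p=u_3,\qquad (pe')x'=(px')e'=(e'x')p=u_3,\\
(px)x=(u\otimes u,Q(u)),\qquad (xx)p=(\theta,0),\qquad
(xx)x'=C'(u\otimes\theta)+L(u,z).
\end{gather*}
So the Leibniz identity can fail only on permutations of $(p,x,x)$,
in weight $2$, and on permutations of $(x,x,x')$, in weight $3$. It
follows that $\g$ is a Leibniz algebra, $\rho$ is a bimodule
structure, and every $a_u$ is a cocycle. The component of weight $2$
of $J(\mu_{u,\kappa})$ vanishes if and only if $\theta=u\otimes u$
and $Q(u)=0$. Hence $\mu_{u,\kappa}$ is a Leibniz bracket if and
only if
\begin{equation}\label{eq:sol}
\kappa=(u\otimes u,z),\qquad Q(u)=0,\qquad C(u)+L(u,z)=0.
\end{equation}

\emph{Step 3. Reduction to degree zero.} From now on $[-,-]$ denotes
$\mu_\rho$. Cochains are $G$-graded and $d$ preserves degrees. We
use the usual argument for an inner grading. If $r\in\Cc^1_1$ and
$c\in\Cc^2$ are cocycles of degree $\delta$, then the equations
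$dr(v,\one)=0$ and $dc(v,w,\one)=0$ read
\begin{equation}\label{eq:cartan}
\chi(\delta)\,r=0,\qquad \chi(\delta)\,c=d\bigl(c(-,\one)\bigr).
\end{equation}
The cochain $c(-,\one)$ has the same weight as $c$, so it is zero if
that weight is $2$.

All degrees of $E$ have coordinates between $-1$ and $2$, and those
of $V$ have coordinates $0$ or $1$. A cochain of positive weight
vanishes unless one of its arguments lies in $V$. So the degrees
occurring in $\Cc^1_1$, $\Cc^2_1$ and $\Cc^2_2$ have coordinates
between $-4$ and $3$. By \eqref{eq:cartan} and the choice of $\chi$,
the spaces $H^1_1$, $H^2_1$ and $H^2_2$ are concentrated in degree
$0$.

The following facts can be read off from Step 1. For $b_i$ and
$b'_i$, note that each of them is the only basis vector with its
degree modulo $G_0$.
\begin{enumerate}
\item[(a)] None of $\xi,\xi',\eta$ is a degree of $\g$. Among the
sums of two of them, only $2\xi$ can be a degree of $E$.
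\item[(b)] Adding $\xi$, $\xi'$ or $\eta$ to the degree of one of
$\one,e,e',b_i,b'_i$ never gives a degree of $\g$.
\item[(c)] Subtracting $\xi$, $\xi'$ or $\eta$ from the degree of
one of $\one,p,e,e',b_i,b'_i$ never gives a degree of $\g$.
\end{enumerate}
By (a), the space $\Cc^1_1$ is zero in degree $0$. So $H^1_1=0$, and
$H^2_1$ is the space of cocycles of degree $0$ in $\Cc^2_1$. Also by
(a), the elements of degree $0$ of $\Cc^2_2$ are the $f_\kappa$.
Step 2 with $u=0$ now gives $H^2_2=\{f_{(0,z)}\mid z\in F\}\cong F$.

\emph{Step 4. Every cocycle $a\in\Cc^2_1$ of degree $0$ is some
$a_u$.} By (a), $a$ vanishes on $V\times V$. By (b), it vanishes as
soon as one argument is $\one,e,e',b_i$ or $b'_i$. By (c), its
values lie in $N_0$. Since $[E,N_0]=0$, the cocycle condition
becomes
\begin{equation}\label{eq:coc}
[a(v,w'),w]-[a(v,w),w']-a([v,w],w')+a([v,w'],w)+a(v,[w,w'])=0.
\end{equation}
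Define linear maps $\Phi,\Phi':\g\to N_0$, of degrees $\xi$ and
$\xi'$, by
$$
a(g,x)=-|x|\,\Phi(g),\qquad a(g,x')=-|x'|\,\Phi'(g).
$$
Let $g\in\g$. We have $[e,x]+[x,e]=-|y|\,y$. So adding
\eqref{eq:coc} for $(g,e,x)$ and for $(g,x,e)$ gives $a(g,y)=0$. The
triples $(\one,x,g)$, $(\one,x',g)$, $(e,x,g)$ and $(e',x',g)$ give
\begin{equation}\label{eq:det}
\begin{gathered}
a(x,g)=\Phi([\one,g]),\qquad a(x',g)=\Phi'([\one,g]),\\
a(y,g)=\Phi([e,g])=\Phi'([e',g]).
\end{gathered}
\end{equation}
Thus $a$ is determined by the restrictions of $\Phi$ and $\Phi'$ to
$N_0\oplus kp$.

Next let $g\in N_0\oplus kp$, and let $b$ be a basis vector of
$A\cap\g$. Then $[g,x]=[g,x']=0$ and $[b,x],[b,x']\in ky$. So
\eqref{eq:coc} for $(g,b,x)$ and $(g,b,x')$ gives
\begin{equation}\label{eq:comm}
\Phi(gb)=\Phi(g)b,\qquad \Phi'(gb)=\Phi'(g)b.
\end{equation}
Since its degree lies in $G_0$, the map $\Phi$ preserves $M$ and
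each $\Gamma t_i$. Write $\Phi(\gamma t_i)=\phi_i(\gamma)t_i$. Apply
\eqref{eq:comm} to $g=\gamma t_i$, first with $b=b'_i$ and then with
$b=b_i$. We get
\begin{equation}\label{eq:rigid}
\phi_i=\phi_0,\qquad \Phi(\gamma(n_i))=\phi_0(\gamma)(n_i)
\qquad(1\le i\le s).
\end{equation}
Taking $\gamma=1$ shows that $\Phi|_M=\phi_0(1)$. This is an element
of $\Gamma$ of degree $\xi$, so $\Phi|_M=X_u$ for some $u\in U$. In
the same way $\Phi'|_M=X'_{u'}$ for some $u'\in U$. The last
equation of \eqref{eq:det} with $g=p$ gives $\Phi(m)=\Phi'(m')$,
that is, $u=u'$.

Replacing $a$ by $a-a_u$, we may assume that $\Phi$ and $\Phi'$
vanish on $M$. By \eqref{eq:rigid}, each $\phi_0(\gamma)$ then kills
a basis of $M$ and hence is zero. So $\Phi$ vanishes on $N_0$.
Finally, $\Phi(p)\in U_1$ by its degree, and $\Phi(p)e=\Phi(m)=0$ by
\eqref{eq:comm}. Multiplication by $e$ is injective on $U_1$, so
$\Phi(p)=0$. The same argument with $U_2$ and $e'$ gives $\Phi'=0$.
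Hence $a=0$, as required.

\emph{Step 5. Conclusion.} By Steps 3 and 4, the map
$u\mapsto[a_u]$ is an isomorphism $U\to H^2_1$. So every element of
$\ExtdL'_\rho$ has a representative $\mu_\rho+a_u+f$. Since
$df=-a_u\circ a_u$ has degree $0$, the components of $f$ of non-zero
degree are cocycles, and they vanish by Step 3. The representative
is therefore some $\mu_{u,\kappa}$ satisfying \eqref{eq:sol}. As
$H^1_1=0$, formula \eqref{eq:gauge} shows that distinct pairs
$(u,\kappa)$ give distinct classes.

An automorphism of the bimodule $V$ commutes with $[-,\one]$, whose
eigenvalues $|x|,|x'|,|y|$ are distinct. So it is diagonal, and the
relations $xe=x'e'=y$ force it to be a scalar. Pulling back along
$\mathrm{id}_\g\oplus\lambda\,\mathrm{id}_V$ multiplies a cochain of
weight $w$ by $\lambda^w$. This proves the last assertion.
\end{proof}

If only the quadratic equations are prescribed, codimension $1$ is
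enough.

\begin{theorem}\label{th:proj}
Let $Q:U\to Y$ be a homogeneous quadratic map. There exist a finite
dimensional Leibniz algebra $\g$ and a $1$-dimensional $\g$-bimodule
$(V,\rho)$ such that $H^2_1\cong U$ and the characteristic class is
a bijection
$$
\ExtdL'_\rho\;\cong\;\{u\in U\mid Q(u)=0\}.
$$
Consequently, for every projective variety $Z$ over $k$ one can
choose $\g$ and $\rho$ so that $\Uu_\rho$ is the affine cone over
$Z(k)$ for a closed embedding $Z\subseteq\mathbb P(H^2_1)$, and
$$
\ExtdL_\rho\;\cong\;\{\mu_\rho\}\sqcup Z(k).
$$
\end{theorem}

\begin{proof}
We simplify the previous construction. Omit $x',y,e,e'$, so that
$V=kx$, $S=\{p,x\}$ and $G_0=\mathbb Z\xi\oplus\mathbb Z\pi$. Let
$M=U_1\oplus U_3\oplus km\oplus Y$, with summands of degrees
$\pi+\xi$, $2\pi+\xi$, $2\pi$ and $\pi+2\xi$. Replace
\eqref{eq:t0}--\eqref{eq:t2} by
$$
pp=m,\qquad v_1p=v_3,\qquad px=u_1,\qquad mx=u_3,\qquad v_1x=B(u,v).
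$$
Multiplications by $p$ and $x$ map $M$ into $U_3\oplus Y$ and kill
that subspace. Define $\Gamma$, $t_i$, $b_i$, $b'_i$, $\chi$ and
$\g$ as in Step 1. We obtain brackets $\mu_\rho+a_u$.

In Step 2, the only double products of elements of $S$ which can be
non-zero are now $(pp)x=(px)p=u_3$ and $(px)x=Q(u)$. So $a_u$ is a
cocycle, and $\mu_\rho+a_u$ is a Leibniz bracket exactly when
$Q(u)=0$.

The bounds on coordinates in Step 3 still hold, and none of $\xi$,
$2\xi$, $-\xi$, $\pi-\xi$ is a degree of $\g$. So (a)--(c) hold, and
$\Cc^2_2$ is zero in degree $0$. In particular $H^1_1=H^2_2=0$.

In Step 4, the first equation of \eqref{eq:det}, the first equation
of \eqref{eq:comm}, and \eqref{eq:rigid} are obtained as before.
They give $\Phi|_M=X_u$ for some $u$. After subtracting $a_u$ they
give $\Phi|_{N_0}=0$ and $\Phi(p)p=\Phi(m)=0$, whence $\Phi(p)=0$.
Thus $H^2_1\cong U$, and Step 5 gives the first bijection.

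After a Veronese embedding of sufficiently large degree, any
projective variety is cut out by quadrics in some $\mathbb P(U)$.
Take these quadrics as the components of $Q$. Since $\Aut(\rho)=k^*$
acts on $U$ by scalars, the last assertion follows.
\end{proof}

\begin{remark}
Theorem~\ref{th:proj} has no analogue for Lie algebras. An
alternating cochain vanishes when two of its arguments lie in a line
$V$. So there are no obstructions in codimension $1$, and the
cohomology classes of Lie brackets with given $\rho$ form a vector
space.
\end{remark}

\begin{definition}
A subset $\Sigma\subseteq k^n$ is a \emph{constructible cone} if it
contains $0$ and $\Sigma\setminus\{0\}$ is a finite Boolean
combination of zero sets of homogeneous polynomials in
$k^n\setminus\{0\}$.
\end{definition}

We end with the solution of the realization problem.

\begin{theorem}\label{th:cones}
For a subset $\Sigma\subseteq k^n$ the following are equivalent:

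$(1)$ There exist a finite dimensional Leibniz algebra $\g$, a
finite dimensional $\g$-bimodule $(V,\rho)$ and a linear isomorphism
$H^2_1\to k^n$ which maps $\Uu_\rho$ onto $\Sigma$.

$(2)$ Statement $(1)$ holds with $\dim V=3$.

$(3)$ $\Sigma$ is a constructible cone.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1). By Corollary~\ref{co:eq}, a
class $\alpha$ lies in $\Uu_\rho$ if and only if $Q(\alpha)=0$ and
the rank of the matrix of $L(\alpha,-)$ does not increase when the
column $C(\alpha)$ is added. The minors of both matrices are
homogeneous polynomials in $\alpha$, and $0\in\Uu_\rho$. This gives
(3).

Assume (3). By Theorem~\ref{th:univ} with $U=k^n$ and $Q=0$, it is
enough to find $F$, $W$, $C$ and $L$ such that
$$
\Sigma=\{u\in k^n\mid C(u)\in L(u,F)\}.
$$
Sets of this form are closed under finite intersections, as one sees
by taking direct sums. Write $u=(u_1,\dots,u_n)$. The complement of
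$\Sigma$ is a finite union of sets
$$
P=\{u\mid u_i\neq0,\ p_0(u)\neq0,\ p_1(u)=\dots=p_l(u)=0\},
$$
with all $p_j$ homogeneous. So we may assume that
$\Sigma=k^n\setminus P$. After multiplying by powers of the $i$-th
coordinate, we may also assume that all $p_j$ have the same degree
$D\geq1$.

Let $W$ be the space of forms of degree $D$ in variables
$T_1,\dots,T_n$, and put $C(u)=u_i^3\,p_0\in W$. Consider the
following finite family in $W$, which depends linearly on $u$:
$$
(u_jT_{j'}-u_{j'}T_j)\,\omega,\qquad u_ip_1,\ \dots,\ u_ip_l .
$$
Here $1\le j,j'\le n$, and $\omega$ runs over the monomials of
degree $D-1$. Let $F$ have one basis vector for each member of the
family, and let $L(u,-)$ send that vector to that member.

If $u_i=0$, then $C(u)=0\in L(u,F)$. Suppose that $u_i\neq0$. The
members of the first kind span the hyperplane of forms vanishing at
$u$. So $L(u,F)$ is this hyperplane if $p_1(u)=\dots=p_l(u)=0$, and
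it is all of $W$ otherwise. Therefore $C(u)\notin L(u,F)$ if and
only if $u\in P$. This proves (2).
\end{proof}

\end{document}
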